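\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemm}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newenvironment{defi}{\begin{definition}\rm}{\end{definition}}
\newenvironment{rema}{\begin{remark}\rm}{\end{remark}}
\newenvironment{proo}{{\flushleft\it Proof.}}{\hfill$\square$\vspace{2mm}}

\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\s}{\sigma^P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}

\begin{document}

\title{Affine symmetries of equivariant quantum cohomology\\
from the Chevalley formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaput, Manivel and Perrin computed the product by the Schubert class
attached to a minuscule coweight in the equivariant quantum cohomology
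ring of a rational homogeneous space $G/P$. We give a short proof of
their formula, in the form corrected by Chaput and Perrin, for all $G$
and all $P$.

The proof uses neither the affine Grassmannian nor Peterson's theorem.
It combines the Chevalley formula for the anticanonical class with one
identity on the signs of roots and some linear algebra.
\end{abstract}

\section{Introduction}

Let $G$ be a complex semisimple simply connected group, with Weyl group
$W$ and coroot lattice $Q^\vee$. Let $(\varpi_i^\vee)_{i\in I_m}$ be its
minuscule fundamental coweights, those which take only the values $0$
and $1$ on positive roots. Each of them defines an element $v_i$ of $W$,
the shortest one with $v_i\varpi_i^\vee=w_0\varpi_i^\vee$, where $w_0$
is the longest element. When $G$ is simple, these elements and the
identity form a subgroup of $W$ isomorphic to the centre $Z$ of $G$,
hence to $\pi_1(G/Z)$ (see \cite[VI.2.3]{bou}).

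A construction of Seidel \cite{seidel} turns loops in $G/Z$ into
invertible elements of the localised quantum cohomology ring of
$X=G/P$. The resulting symmetries of Gromov--Witten invariants were
found by Agnihotri and Woodward for Grassmannians \cite{AW}, by
Postnikov for complete flags in type $A$ \cite{Po}, and by Belkale in
general \cite{belkale}. These works are not equivariant. The main
theorem of Chaput, Manivel and Perrin \cite[Theorem 1]{cmp} concerns
the ring $QH_T^*(X)_{loc}$, which is equivariant for a maximal torus $T$
and localised in the quantum parameters.

To state it, let $\s(w)$ be the Schubert class of the coset $wW_P$, and
let $\eta_P:Q^\vee\to Q^\vee/Q_P^\vee=H_2(X,\Z)$ be the projection. The
group $W$ acts on $QH_T^*(X)_{loc}$ by left translations, so that
$u\cdot[Y]=[uY]$ for a $T$-stable subvariety $Y$ of $X$. We give a new
proof of:

\begin{theo}\label{main}
Let $i\in I_m$ and $w\in W$. In $QH_T^*(G/P)_{loc}$,
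$$\s(v_i)*\bigl(v_i\cdot\s(w)\bigr)=
q_{\eta_P(\varpi_i^\vee-w^{-1}(\varpi_i^\vee))}\,\s(v_iw).$$
In particular, in the non-equivariant ring $QH^*(G/P)_{loc}$,
$$\s(v_i)*\s(w)=
q_{\eta_P(\varpi_i^\vee-w^{-1}(\varpi_i^\vee))}\,\s(v_iw).$$
\end{theo}

In \cite{cmp} the equivariant formula is printed without the action of
$v_i$ on the second factor. In that form it is false, already for
$\p^1$ (see Remark \ref{twist}). Theorem \ref{main} is the corrected
statement, due to Chaput and Perrin \cite{cp}, who were alerted by a
counterexample of Mili\'cevi\'c. For its analogues in quantum
$K$-theory, see \cite{bcp}, \cite{ikn} and, in type $A$, \cite{fglx}.

The proof in \cite{cmp,cp} builds an extended nil Hecke ring, obtains a
factorisation formula in the homology of the affine Grassmannian, and
transports it by Peterson's theorem \cite{LS}. Belkale's
non-equivariant proof multiplies rational curves by a one-parameter
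subgroup, and determines how their degrees and Schubert positions
change. Here the only Gromov--Witten invariants we need are those in
the Chevalley formula of Fulton--Woodward \cite{FW} and Mihalcea
\cite{mihalcea}. That formula is already an input of \cite{LS}. It has
nothing to do with minuscule coweights, and we recall its short proof.

The closest earlier argument is that of Postnikov \cite[Section 4]{Po},
and we take our plan from it: define an operator by the expected
formula, and show that it commutes with the product by divisors. He does
this case by case, from a description of the transpositions which occur
in the quantum Monk formula. Our observation is that no such description
is needed, for any $G/P$. The Chevalley formula is one homogeneous
component of a sum with no condition on lengths (Proposition
\ref{component}), and the operator is homogeneous and respects that sum
term by term (Proposition \ref{commute}). Divisors do not generate the
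cohomology of $G/P$ in general, but it is known that they determine the
equivariant product \cite{mihalcea,cks,bcmp}; Lemma \ref{cyclic} proves
the form of this principle that we use. Theorem \ref{main} then follows
in \ref{end}.

\section{Chevalley's formula and the anticanonical class}

\subsection{Equivariant quantum cohomology}

Fix $T\subset B\subset P$, with $B$ a Borel subgroup, and let $B^-$ be
opposite to $B$. Let $R^+$ be the set of positive roots, $R_P$ the root
system of the Levi subgroup of $P$, and $I_P$ the set of indices of the
simple roots not in $R_P$. Put
$$\Phi=R^+\setminus R_P,\qquad \kappa=\sum_{\alpha\in\Phi}\alpha,\qquad
n_\alpha=\sca{\alpha^\vee}{\kappa}.$$
The group $W_P$ permutes $\Phi$, so $n_\alpha=0$ for $\alpha\in R_P$.
For $j\in I_P$ we have
$n_{\alpha_j}=2-\sum_{\beta\in R_P^+}\sca{\alpha_j^\vee}{\beta}\geq2$.
Thus $n_\alpha>0$ for $\alpha\in\Phi$, and $\kappa$ is a dominant weight
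whose stabiliser is exactly $W_P$.

For a root $\beta$, set $\chi(\beta)=1$ if $\beta<0$ and $\chi(\beta)=0$
if $\beta>0$. For any $w\in W$, the class $\s(w)$ is the equivariant
class of $X^w=\overline{B^-wP/P}$. We use complex degrees, so that its
degree is
\begin{equation}\label{length}
l_P(w)=\sum_{\alpha\in\Phi}\chi(w\alpha),
\end{equation}
the minimal length of an element of $wW_P$.

Let $S=H_T^*({\rm pt},\Z)$ and $\Lambda=S[q_j^{\pm1},\,j\in I_P]$. For
$\gamma\in Q^\vee$ we abbreviate the monomial $q_{\eta_P(\gamma)}$ to
$q^\gamma$; its degree is $\sca{\gamma}{\kappa}$. The ring
$$A=QH_T^*(X)_{loc}$$
is a commutative graded $\Lambda$-algebra, free with basis
$(\s(w))_{w\in W/W_P}$. Its structure constants are polynomials in the
$q_j$, and setting the $q_j$ to zero gives those of $H_T^*(X)$. Setting
the equivariant parameters to zero gives $QH^*(X)_{loc}$. See
\cite{mihalcea} for these facts.

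Translation by the normaliser of $T$ induces an action of $W$ on
$H_T^*(X)$, which is the usual one on $S$. We extend it to $A$ by fixing
the $q_j$. This is an action by ring automorphisms, because $G$ acts on
the spaces of stable maps and the evaluation maps are $G$-equivariant
(see also \cite{mns}). It becomes trivial on $QH^*(X)_{loc}$, since $G$
is connected. Finally, let
$$h=c_1^T(TX).$$
This class is $W$-invariant, since $TX$ is a $G$-equivariant bundle. Its
restriction to the fixed point $wP$ is $-w(\kappa)$.

\subsection{Chevalley's formula}

The following result is due to Fulton and Woodward
\cite[Theorem 10.1]{FW} and, equivariantly, to Mihalcea
\cite[Theorem 6.4]{mihalcea}.

\begin{theo}\label{chevalley}
For any $w\in W$,
$$h*\s(w)=-w(\kappa)\,\s(w)
+\sum_{\alpha\in\Phi'}n_\alpha\,\s(ws_\alpha)
+\sum_{\alpha\in\Phi''}n_\alpha\,q^{\alpha^\vee}\s(ws_\alpha),$$
where $\Phi'$ is the set of $\alpha\in\Phi$ with
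$l_P(ws_\alpha)=l_P(w)+1$, and $\Phi''$ is the set of $\alpha\in\Phi$
with $l_P(ws_\alpha)=l_P(w)+1-n_\alpha$.
\end{theo}

It is usually stated for the Schubert divisors, and for $w$ minimal in
its coset. The version above follows by linearity from
$h=\sum_{j\in I_P}n_{\alpha_j}\s(s_j)-\kappa$. It holds for every $w$,
because replacing $w$ by $wu$ with $u\in W_P$ only reindexes the sums by
$\alpha\mapsto u\alpha$. To show how little geometry is involved, we
recall the argument of \cite{FW,mihalcea}.

\begin{proo}
The terms without $q$ are given by the classical equivariant Chevalley
formula \cite[Theorem 11.1.7]{kumar}. Let $d\neq0$ be an effective
class, let $e=\deg q_d$, and let $X_u=\overline{BuP/P}$. By the divisor
axiom, the coefficient of $q_d\,\s(u)$ is $ec$, where
$$c=\int_{\overline M_{0,2}(X,d)}ev_1^*[X^w]\;ev_2^*[X_u]\ \in S.$$
The moduli space has dimension $\dim X+e-1$. Hence $c$ has degree
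$k=l_P(w)+1-e-l_P(u)$, and vanishes if $k<0$.

Since $B^-B$ is open in $G$, a pair of general translates of $X^w$ and
$X_u$ is a translate of the pair $(X^w,X_u)$. So Kleiman's
transversality theorem applies to $E=ev_1^{-1}(X^w)\cap ev_2^{-1}(X_u)$.
If $k>0$, then $E$ is empty and $c=0$. If $k=0$, then $E$ consists of
$c$ reduced points. They lie in the dense open set of maps with source
$\p^1$ and no automorphisms, and they send the marked points into the
open Schubert cells. As $E$ is finite and $T$-stable, these maps are
fixed by $T$. Each is therefore a cover $z\mapsto z^r$ of a $T$-stable
curve joining $wP$ to $uP$, marked at $0$ and $\infty$, and $r=1$ since
there are no automorphisms. Conversely, every such curve of class $d$
gives a point of $E$.

The $T$-stable curves through $wP$ are indexed by $\alpha\in\Phi$; the
curve of index $\alpha$ ends at $ws_\alpha P$ and has class
$\eta_P(\alpha^\vee)$. For this curve $e=n_\alpha$, and $k=0$ means that
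$\alpha\in\Phi''$.
\end{proo}

The two conditions on lengths can be left to the grading.

\begin{prop}\label{component}
For any $w\in W$, the product $h*\s(w)$ is the homogeneous component of
degree $l_P(w)+1$ of
$$C(w)=-w(\kappa)\,\s(w)+\sum_{\alpha\in\Phi}n_\alpha\,
q^{\chi(w\alpha)\alpha^\vee}\s(ws_\alpha).$$
\end{prop}

\begin{proo}
The term of index $\alpha$ has degree
$l_P(ws_\alpha)+\chi(w\alpha)n_\alpha$. This equals $l_P(w)+1$ exactly
when $\alpha\in\Phi'$ and $w\alpha>0$, or $\alpha\in\Phi''$ and
$w\alpha<0$. The sign conditions are automatic. Indeed, the cosets of
$w$ and $ws_\alpha$ are distinct and $W\to W/W_P$ preserves the Bruhat
order, so $l_P(ws_\alpha)>l_P(w)$ if and only if $w\alpha>0$.
\end{proo}

\subsection{Operators commuting with the anticanonical class}

\begin{lemm}\label{cyclic}
Let $\Psi:A\to A$ be a $\Lambda$-linear map which commutes with the
product by $h$. Then $\Psi(x)=\Psi(1)*x$ for all $x\in A$.
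\end{lemm}

\begin{proo}
Let $m=|W/W_P|$, and let $\delta\in S[q_j,\,j\in I_P]$ be the
determinant of the quantum powers $1,h,\dots,h^{*(m-1)}$ in the Schubert
basis. At $q=0$ these become the ordinary powers of $h$ in $H_T^*(X)$.
The latter are linearly independent over $S$: by restriction to the
fixed points, a relation would give a non-zero polynomial of degree less
than $m$ with the $m$ distinct roots $-w(\kappa)$. Hence $\delta\neq0$.

The $\Lambda$-linear map $x\mapsto\Psi(x)-\Psi(1)*x$ kills all quantum
powers of $h$, so it kills $\delta A$ by Cramer's rule. Since $A$ is
free over the domain $\Lambda$, this map is zero.
\end{proo}

\section{The affine symmetries}

Fix $i\in I_m$, and write $\lambda=\varpi_i^\vee$ and $v=v_i$.

\subsection{Signs of roots}

The next identity is the only place in the proof where we use that
$\lambda$ is minuscule. It is well known, and appears in other forms in
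\cite{belkale} and \cite{cmp}.

\begin{lemm}\label{sign}
For any root $\beta$, we have
$\chi(v\beta)-\chi(\beta)=\sca{\lambda}{\beta}$.
\end{lemm}

\begin{proo}
Both sides change sign with $\beta$, so we may assume that $\beta>0$. We
have $v=w_0w_\lambda$, where $w_\lambda$ is the longest element of the
stabiliser of $\lambda$. If $\sca{\lambda}{\beta}=0$, then
$w_\lambda\beta<0$ and so $v\beta>0$. If $\sca{\lambda}{\beta}=1$, then
$w_\lambda\beta>0$ and so $v\beta<0$.
\end{proo}

\subsection{The operator $\Theta$}

For $w\in W$, put $\gamma(w)=\lambda-w^{-1}(\lambda)$. For any root
$\alpha$, the formula for a reflection gives
\begin{equation}\label{gamma}
\gamma(ws_\alpha)=\gamma(w)+\sca{\lambda}{w\alpha}\,\alpha^\vee.
\end{equation}
In particular $\gamma(w)$ lies in $Q^\vee$, and $q^{\gamma(w)}$ depends
only on $wW_P$. We may thus make the following definition.

\begin{defi}
Let $\Theta:A\to A$ be the additive map such that, for $a\in\Lambda$ and
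$w\in W$,
$$\Theta\bigl(a\,\s(w)\bigr)=(v\cdot a)\,q^{\gamma(w)}\s(vw).$$
\end{defi}

\begin{prop}\label{commute}
The operator $\Theta$ commutes with the product by $h$.
\end{prop}

\begin{proo}
Sum Lemma \ref{sign} over the roots $\beta\in w\Phi$. By (\ref{length})
we get $l_P(vw)-l_P(w)=\sca{\lambda}{w\kappa}$. Since
$\deg q^{\gamma(w)}=\sca{\lambda}{\kappa}-\sca{\lambda}{w\kappa}$, this
reads
\begin{equation}\label{degree}
\deg q^{\gamma(w)}+l_P(vw)=l_P(w)+\sca{\lambda}{\kappa}.
\end{equation}
So $\Theta$ is homogeneous, of degree $\sca{\lambda}{\kappa}$.

Next, (\ref{gamma}) and Lemma \ref{sign} give
$\chi(w\alpha)\alpha^\vee+\gamma(ws_\alpha)
=\gamma(w)+\chi(vw\alpha)\alpha^\vee$. Applying $\Theta$ to $C(w)$ term
by term, we obtain
\begin{align*}
\Theta(C(w))&=q^{\gamma(w)}\Bigl(-vw(\kappa)\,\s(vw)
+\sum_{\alpha\in\Phi}n_\alpha\,
q^{\chi(vw\alpha)\alpha^\vee}\s(vws_\alpha)\Bigr)\\
&=q^{\gamma(w)}\,C(vw).
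\end{align*}
Take the components of degree $l_P(w)+1+\sca{\lambda}{\kappa}$. By
(\ref{degree}) and Proposition \ref{component}, the result is
$$\Theta\bigl(h*\s(w)\bigr)=q^{\gamma(w)}\,h*\s(vw)
=h*\Theta\bigl(\s(w)\bigr).$$
This extends to all of $A$, because $\Theta(ax)=(v\cdot a)\Theta(x)$ for
$a\in\Lambda$.
\end{proo}

\subsection{Proof of the product formula}\label{end}

The map $\Psi(x)=\Theta(v^{-1}\cdot x)$ is $\Lambda$-linear, and
$\Psi(1)=\s(v)$. It commutes with the product by $h$, by Proposition
\ref{commute} and because $v^{-1}$ acts by a ring automorphism fixing
$h$. By Lemma \ref{cyclic}, $\Psi$ is the product by $\s(v)$. Evaluating
it on $v\cdot\s(w)$ gives
$$\s(v)*\bigl(v\cdot\s(w)\bigr)=\Theta\bigl(\s(w)\bigr)
=q^{\lambda-w^{-1}(\lambda)}\,\s(vw).$$
This is the first formula of Theorem \ref{main}. The second follows on
setting the equivariant parameters to zero, as $W$ then acts trivially.
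\hfill$\square$

\begin{rema}\label{twist}
The operator $\Theta$ is bijective, so $\s(v_i)$ is invertible in $A$.
Hence the equivariant formula as printed in \cite{cmp} holds for a pair
$(i,w)$ if and only if $v_i$ fixes $\s(w)$. For example, let $X=\p^1$,
with simple root $\alpha$, and let $\sigma=\s(s_\alpha)$. Then
$h=2\sigma-\alpha$, and Theorem \ref{chevalley} gives
$\sigma*\sigma=\alpha\sigma+q$, where the printed formula predicts $q$.
On the other hand $s_\alpha\cdot\sigma=\sigma-\alpha$, so that
$\sigma*(s_\alpha\cdot\sigma)=q$, in agreement with Theorem \ref{main}.
\end{rema}

\section{The representation of the centre}

We end by recovering the embedding of $Z$ obtained in \cite{cmp}.

\begin{coro}
Assume that $G$ is simple and $P\neq G$, and identify $Z$ with the
subgroup $\{1\}\cup\{v_i,\ i\in I_m\}$ of $W$. Then $v\mapsto\s(v)$
defines an injective morphism from $Z$ to the quotient of
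$QH^*(X)_{loc}^\times$ by the group of monomials in the quantum
parameters.
\end{coro}

\begin{proo}
It is a morphism by the second formula of Theorem \ref{main}, applied to
$w\in Z$. By (\ref{degree}) we have
$l_P(v_i)=\sca{\varpi_i^\vee}{\kappa}$, which is positive because $\Phi$
contains the highest root. So $\s(v_i)$ is a Schubert class other than
$1$, and is not a monomial in the quantum parameters.
\end{proo}

The comparison of this morphism with Seidel's symplectic construction is
a separate result \cite[Theorem 2]{cmp}, which we do not reprove.

\end{document}
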